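\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof of the Matsuda--Yamazaki Criterion for Decreasing the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the diameter of a closed hyperbolic surface as a function on Teichm\"uller space.
Matsuda and Yamazaki found a condition under which shortening a family of disjoint simple closed geodesics decreases this function to first order.
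Their proof uses linear programming duality, Horja's theorem on local maxima of the distance, and an asymptotic analysis at every diameter pair.
We prove their theorem in full, including the existence of the one-sided derivative, with none of these tools.
The argument consists of an elementary observation in the hyperbolic plane and a limit along one sequence of diameter pairs.
We also check the condition for the Bolza surface by a short convexity argument, and so recover the fact that this surface does not locally minimize the diameter.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface \(S\) of genus \(g \ge 2\), and view its Teichm\"uller space \(\T_g\) as the space of hyperbolic metrics on \(S\) up to isotopy.
Each essential simple closed curve \(\gamma\) has a smooth length function \(l_\gamma\) on \(\T_g\), whose value is the least length of a curve freely homotopic to \(\gamma\).
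The lengths and twists along the curves of a pants decomposition form the Fenchel--Nielsen coordinates on \(\T_g\) (see \cite{Buser}).
For \(X \in \T_g\), we write \(\diam(X)\) for the largest distance between two points of \(X\).
Two points at that distance form a \emph{diameter pair}, and \(\calL(X)\) denotes the set of these pairs.

The Bolza surface is a natural candidate for the smallest diameter in genus \(2\).
Its diameter is \(\arccosh(3 + 2\sqrt{2})\) by work of Stepanyants--Beardon--Paton--Krioukov \cite{SBPK}, and its diameter pairs were described by Irmer--Saha \cite[Example 6]{IrmerSaha} in their study of the diameter as a topological Morse function.
Matsuda--Yamazaki \cite{MY} proved that this list of pairs is complete and showed that the Bolza surface is not even a local minimizer.
They deduced this from a criterion valid in every genus.

The aim of this note is to give simpler proofs of their two results, which we now state.

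\begin{thm}[{\cite[Theorem 1.1]{MY}}]\label{thm:main}
Let \(X \in \T_g\).
Assume that every \(P \in \calL(X)\) is assigned a simple closed geodesic \(\gamma_P\) which is the union of two minimizing segments between the points of \(P\), and that any two assigned geodesics are equal or disjoint.
Then \(\Gamma_0 \coloneqq \{\gamma_P \mid P \in \calL(X)\}\) is contained in a pants decomposition.
In the corresponding Fenchel--Nielsen coordinates there is a smooth curve \(X_t\), defined for \(t\) near \(0\) and with \(X_0 = X\), along which the lengths of the curves of \(\Gamma_0\) decrease and the other coordinates are constant, and whose velocity \(V = \dot{X}_0\) satisfies
\[
    \lim_{t \downarrow 0} \frac{\diam(X_t) - \diam(X)}{t} \le \frac{1}{2} \max_{\gamma \in \Gamma_0} dl_\gamma(V) < 0.
\]
In particular, \(\diam(X_t) < \diam(X)\) for all small \(t > 0\), and the diameter has no local minimum at \(X\).
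\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{MY}}]\label{cor:bolza}
The diameter function on \(\T_2\) has no local minimum at the Bolza surface.
\end{cor}

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{MY}.
It attaches a linear program to each diameter pair and bounds its value by strong duality and the first variation formulas.
It invokes Horja's result \cite{Horja} that local maxima of the distance are isolated, in order to show that \(\calL(X)\) is finite and that the distance decays linearly away from each pair.
It then estimates how far each local maximizer moves, expands each local maximum in \(t\), and assembles the expansions.

Three observations replace these steps.
First, if a motion of a diameter pair shortened no minimizing segment to first order, then following it and stepping sideways would exceed the diameter (Lemma \ref{lem:shorten}).
Second, this qualitative fact, applied to one sequence of diameter pairs realizing the upper limit of the difference quotient, already shows that the limit exists.
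Third, two paths that close up to a curve homotopic to \(\gamma\) have total length at least \(l_\gamma\), and differentiating this inequality at a point of equality gives the bound.
We never need to know that diameter pairs are isolated or finite in number.

For the corollary, we obtain the diameter of the Bolza surface and all its diameter pairs from one convex function of two variables.
This replaces both the estimates of \cite{SBPK} in genus \(2\) and the study of their equality cases in \cite[Proposition 4.1]{MY}.

\section*{Acknowledgements}

The local formula \eqref{eq:min}, the choice of the curve \(X_t\), and the idea of averaging over the two halves of \(\gamma_P\) are taken from \cite{MY}.
The statement of Lemma \ref{lem:shorten} is a qualitative form of part of \cite[Lemma 2.3]{MY}.
The use of convexity at a maximum of the distance goes back to Horja \cite{Horja}, and the sideways step is the familiar reason why a diameter pair is joined by at least three minimizing segments (compare \cite[Remark 7]{IrmerSaha}).
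Rescaling a sequence of maximizers is a standard device in parametric optimization \cite{BS}.
In Section \ref{sec:bolza}, the ideas of ordering two points by their distances to Weierstrass points and of working along a systole come from \cite{SBPK}.

\section{Distances near a Diameter Pair}\label{sec:local}

In this section and the next, \(X_t\) is a smooth curve in \(\T_g\), defined for \(t\) near \(0\), with \(X_0 = X\) and \(\dot{X}_0 = V\).
As usual, we represent it by a smooth family of hyperbolic metrics \(h_t\) on \(S\) (see \cite{Tromba}).
Let \(d_t\) and \(D(t)\) be the distance and the diameter of \(h_t\), and put \(D = D(0)\).
Write \((S, h_0) = \bbH^2 / \F\), and let \(\delta_t\) be the distance on \(\bbH^2\) defined by the lift of \(h_t\).
Since \(S\) is compact, there is a constant \(C\) such that, for small \(|t|\),
\begin{equation}\label{eq:compare}
    e^{-C|t|} \delta_0 \le \delta_t \le e^{C|t|} \delta_0.
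\end{equation}
Hence \(d_t \to d_0\) uniformly and \(D(t) = D + O(|t|)\).

Fix a diameter pair \(\{p, q\}\) of \(X\) and lifts \(\tilde{p}, \tilde{q} \in \bbH^2\).
For \(f \in \F\) and \(\zeta = (\xi, \eta) \in T_{\tilde{p}} \bbH^2 \oplus T_{\tilde{q}} \bbH^2\), put
\[
    L_f(t, \zeta) \coloneqq \delta_t\bigl(\exp \xi, f(\exp \eta)\bigr),
\]
where \(\exp\) is the exponential map of \(\bbH^2\).
We use \(\zeta\) as a chart on \(S \times S\) around \((p, q)\), so that \(d_t(\zeta) = \min_{f \in \F} L_f(t, \zeta)\).

The minimizing segments from \(p\) to \(q\) correspond to the elements of
\[
    J \coloneqq \{f \in \F \mid L_f(0, 0) = D\}.
\]
By proper discontinuity, \(J\) is finite, and there is \(\varepsilon > 0\) with \(L_f(0, 0) \ge D + \varepsilon\) for all \(f \notin J\).
For such \(f\), the triangle inequality and \eqref{eq:compare} give \(L_f(t, \zeta) \ge e^{-C|t|}(D + \varepsilon - |\xi| - |\eta|)\).
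So, on an open neighborhood of the origin,
\begin{equation}\label{eq:min}
    d_t(\zeta) = \min_{f \in J} L_f(t, \zeta).
\end{equation}
By the Cartan--Hadamard theorem, \((t, x, v) \mapsto (t, x, \exp^{h_t}_x v)\) is a diffeomorphism for the lifted metrics, so \(\delta_t(x, y)\) is smooth in \((t, x, y)\) where \(x \neq y\).
Writing \(dL_f\) for the differential of \(L_f\) at the origin, we obtain
\begin{equation}\label{eq:taylor}
    d_t(\zeta) = D + \min_{f \in J} dL_f(t, \zeta) + o(|t| + |\zeta|).
\end{equation}

We recall the convexity of the hyperbolic distance in the following classical form.

\begin{lem}\label{lem:convex}
Let \(\alpha, \beta \colon \R \to \bbH^2\) be geodesics of constant speeds \(a > 0\) and \(b \ge 0\).
Then \(s \mapsto \cosh \delta_0(\alpha(s), \beta(s))\) is convex, and it is strictly convex unless \(\beta(\R) \subset \alpha(\R)\).
\end{lem}

\begin{proof}
In the hyperboloid model, \(\cosh \delta_0(x, y) = [x, y] \coloneqq x_0 y_0 - x_1 y_1 - x_2 y_2\), and
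\[
    \alpha(s) = e^{as} A_+ + e^{-as} A_-, \qquad \beta(s) = e^{bs} B_+ + e^{-bs} B_-
\]
for future-pointing null vectors \(A_\pm\), \(B_\pm\).
The product of two such vectors is nonnegative, and is zero only if they are proportional.
Thus \([\alpha(s), \beta(s)]\) is a nonnegative combination of exponentials, hence convex.
It is strictly convex unless the terms \([A_+, B_+] e^{(a + b)s}\) and \([A_-, B_-] e^{-(a + b)s}\) both vanish.
In that case \(\beta\) lies in the plane spanned by \(A_+\) and \(A_-\), which meets the hyperboloid in \(\alpha(\R)\).
\end{proof}

\begin{lem}\label{lem:shorten}
If \(\zeta \neq 0\), then \(dL_f(0, \zeta) < 0\) for some \(f \in J\).
\end{lem}

\begin{proof}
Suppose that \(dL_f(0, \zeta) \ge 0\) for all \(f \in J\).
By the symmetry between \(p\) and \(q\), we may assume \(\xi \neq 0\).
Put \(\alpha(s) = \exp(s \xi)\) and \(\beta_f(s) = f(\exp(s \eta))\).
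At \(s = 0\), each function \(\cosh \delta_0(\alpha(s), \beta_f(s))\) with \(f \in J\) has value \(\cosh D\) and nonnegative derivative.
Fix \(s > 0\) so small that \eqref{eq:min} holds near \((0, s \zeta)\).
By Lemma \ref{lem:convex},
\[
    \delta_0(\alpha(s), \beta_f(s)) \ge D \qquad (f \in J),
\]
with equality only if \(\beta_f(s)\) lies on the line \(\alpha(\R)\).

Now move the point \(\alpha(s)\) slightly, perpendicularly to this line.
The strict inequalities persist by continuity.
The equalities become strict, because the hypotenuse of a right triangle is longer than its legs.
By \eqref{eq:min}, we have found two points of \(X\) at distance greater than \(D\), which is impossible.
\end{proof}

\section{The Derivative of the Diameter}

Theorem \ref{thm:main} will follow from a statement about an arbitrary smooth curve \(X_t\).

\begin{prp}\label{prp:derivative}
The limit \(\lambda = \lim_{t \downarrow 0} (D(t) - D)/t\) exists.
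Moreover, there is \(P \in \calL(X)\) such that
\[
    \lambda \le \frac{1}{2} dl_\gamma(V)
\]
for every simple closed geodesic \(\gamma\) which is the union of two minimizing segments between the points of \(P\).
\end{prp}

\begin{proof}
Let \(\lambda\) be the upper limit, which is finite by \eqref{eq:compare}.
Choose a sequence \(t_n \downarrow 0\) realizing it and, for each \(n\), a diameter pair of \(h_{t_n}\).
Along a subsequence, these pairs converge to a pair \(P = \{p, q\}\), which belongs to \(\calL(X)\) because \(d_t \to d_0\) uniformly.
We use the notation of Section \ref{sec:local} at \(P\).
Then \(D(t_n) = d_{t_n}(\zeta_n)\) with \(\zeta_n \to 0\).

Put \(r_n = t_n + |\zeta_n|\).
Along a further subsequence, \((t_n, \zeta_n)/r_n\) converges to a nonzero vector \((\theta, \omega)\) with \(\theta \ge 0\).
By \eqref{eq:taylor},
\[
    \theta \lambda = \lim_{n \to \infty} \frac{D(t_n) - D}{r_n} = \min_{f \in J} dL_f(\theta, \omega).
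\]
Lemma \ref{lem:shorten} rules out \(\theta = 0\).
Hence \(w \coloneqq \omega / \theta\) satisfies
\begin{equation}\label{eq:lambda}
    \lambda = \min_{f \in J} dL_f(1, w).
\end{equation}
Using \eqref{eq:taylor} once more, we get
\[
    D(t) \ge d_t(t w) = D + t \lambda + o(t) \qquad (t \downarrow 0).
\]
So the lower limit is also \(\lambda\), and the limit exists.

Let \(\gamma\) be as in the statement, and let \(f^+, f^- \in J\) correspond to its two halves.
For every \((t, \zeta)\), the segments measured by \(L_{f^+}\) and \(L_{f^-}\) project to two paths in \(S\) that form a closed curve freely homotopic to \(\gamma\).
Therefore
\[
    L_{f^+}(t, \zeta) + L_{f^-}(t, \zeta) - l_\gamma(X_t) \ge 0
\]
on a full neighborhood of the origin.
The left side vanishes at the origin, so its differential vanishes there too.
Together with \eqref{eq:lambda}, this gives
\[
    2 \lambda \le dL_{f^+}(1, w) + dL_{f^-}(1, w) = dl_\gamma(V). \qedhere
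\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A family of pairwise disjoint simple closed geodesics has at most \(3g - 3\) members and is contained in a pants decomposition \cite[Theorem 4.1.1]{Buser}.
Choose such a decomposition containing \(\Gamma_0\).
Define \(X_t\) by setting \(l_\gamma(X_t) = l_\gamma(X) - t\) for \(\gamma \in \Gamma_0\) and leaving the other Fenchel--Nielsen coordinates unchanged.
By Proposition \ref{prp:derivative}, the limit in the theorem exists and, for some \(P \in \calL(X)\), is at most
\[
    \frac{1}{2} dl_{\gamma_P}(V) = \frac{1}{2} \max_{\gamma \in \Gamma_0} dl_\gamma(V) = -\frac{1}{2}.
\]
Thus \(\diam(X_t) < \diam(X)\) for all small \(t > 0\), and \(X\) is not a local minimizer.
\end{proof}

\section{The Case of the Bolza Surface}\label{sec:bolza}

The Bolza surface \(B\) is the double cover of the sphere branched over the vertices of a regular octahedron \cite[Section 2]{KS}.
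Its hyperbolic metric descends to a metric with cone angle \(\pi\) at these vertices, invariant under all symmetries of the octahedron.
The quotient \(\Sigma\) is thus an octahedron made of eight equilateral hyperbolic triangles with angles \(\pi/4\), and \(B\) is tiled by sixteen such triangles.
We identify the six vertices of \(\Sigma\) with their preimages, the Weierstrass points, and write \(d\) for the distance on \(B\).

Let \(a\) be the side length and \(\rho\) the circumradius of a face.
Two adjacent faces form a rhombus whose long diagonal joins opposite vertices of \(\Sigma\).
The length \(R\) of this diagonal is twice the altitude of a face.
With \(c \coloneqq \cot(\pi/8) = 1 + \sqrt{2}\), the formulas for right triangles give
\[
    \cosh a = c, \qquad \cosh \rho = \frac{c}{\sqrt{3}}, \qquad \cosh R = c^2 = 3 + 2\sqrt{2}.
\]
The covering involution is a half-turn at each vertex.
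Hence the preimage in \(B\) of an edge, or of a long diagonal, is a simple closed geodesic of length \(2a\), or \(2R\), respectively.

\begin{prp}\label{prp:pairs}
We have \(\diam(B) = R\), and \(\calL(B)\) consists of the three pairs of opposite vertices.
\end{prp}

\begin{proof}
The open ball of radius \(R/2\) about a vertex lies in its open star, and opposite vertices have disjoint open stars.
So opposite vertices are at distance at least \(R\), and a long diagonal shows that equality holds.
It remains to prove \(d(x, y) < R\) for every other pair \(x, y \in B\).

Consider the convex function
\[
    E(u, v) \coloneqq c \cosh u \cosh v + \sinh u \sinh v = \frac{c + 1}{2} \cosh(u + v) + \frac{c - 1}{2} \cosh(u - v).
\]
It satisfies
\[
    E(a, 0) = c^2, \qquad E(\rho, \rho) = \frac{(c + 1) c^2}{3} - 1 = \frac{7}{3} c < c^2.
\]
If \(\sigma \subset B\) is the closed geodesic over an edge, then
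\begin{equation}\label{eq:tube}
    d(x, \sigma) \le u, \quad d(y, \sigma) \le v \qquad \Longrightarrow \qquad \cosh d(x, y) \le E(u, v).
\end{equation}
Indeed, drop shortest perpendiculars from \(x\) and \(y\) to \(\sigma\), of lengths \(u' \le u\) and \(v' \le v\), and join their feet by an arc of \(\sigma\) of length \(\ell \le a\).
Lift the resulting path to \(\bbH^2\).
By the distance formula in Fermi coordinates, the hyperbolic cosine of the distance between its ends is \(\cosh \ell \cosh u' \cosh v' \pm \sinh u' \sinh v'\), which is at most \(E(u, v)\).

The point \(x\) lies in a triangle of the barycentric subdivision of the tiling.
The corners of this triangle are a vertex \(W\), the midpoint of an edge \(WN\), and the center \(Z\) of a face.
Within it, the segment \(Wx\) has length \(r \le \rho\) and makes an angle at most \(\pi/8\) with \(WN\).
Define \(W'\) and \(r'\) in the same way for \(y\).
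We may assume \(r' \le r\).

If \(W\) and \(W'\) are not opposite, they lie on a common edge, and \eqref{eq:tube} gives \(\cosh d(x, y) \le E(\rho, \rho) < c^2\).

Suppose that \(W\) and \(W'\) are opposite.
Then \(r > 0\), since \((x, y) \neq (W, W')\).
Put \(\mu = r/\rho \in (0, 1]\).
Place the face containing our triangle in \(\bbH^2\), and extend \(Wx\) to a segment \(Wx'\) of length \(\rho\).
As \(\angle NWx' \le \pi/8 = \angle NWZ\), the law of cosines shows that \(x'\) is no farther from \(N\) than \(Z\) is, that is, at most \(\rho\).
The distance from \(N\) is convex along \(Wx'\), so
\[
    d(x, N) \le (1 - \mu) a + \mu \rho, \qquad \text{while} \qquad d(y, W') \le r' \le \mu \rho.
\]
Since \(N\) is adjacent to \(W\), it is also adjacent to \(W'\).
Applying \eqref{eq:tube} to the edge \(NW'\) and using the convexity of \(E\), we find
\[
    \cosh d(x, y) \le E\bigl((1 - \mu) a + \mu \rho, \mu \rho\bigr) \le (1 - \mu) E(a, 0) + \mu E(\rho, \rho) < c^2. \qedhere
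\]
\end{proof}

In \cite[Lemma 4.2]{MY}, the required geodesics are selected from the second systoles described by Saha--Sanki \cite{SahaSanki}.
Such geodesics can also be read off from the octahedron.

\begin{proof}[Proof of Corollary \ref{cor:bolza}]
Label the vertices of \(\Sigma\) by \(\pm e_1, \pm e_2, \pm e_3\), and its faces by the corresponding triples of signs.
The pairs of faces
\[
    (\pm, +, -), \qquad (-, \pm, +), \qquad (+, -, \pm)
\]
form three rhombi, and the long diagonal of the \(i\)-th one joins \(e_i\) to \(-e_i\).
The six faces are distinct, as are the six endpoints, so the three diagonals are disjoint.
Their preimages are disjoint simple closed geodesics on \(B\), each made of two segments of length \(R\) between opposite vertices.
By Proposition \ref{prp:pairs}, these segments are minimizing and every diameter pair occurs.
Hence \(B\) satisfies the hypothesis of Theorem \ref{thm:main}.
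\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
J. F. Bonnans and A. Shapiro, \emph{Perturbation Analysis of Optimization Problems}, Springer, New York, 2000.

\bibitem{Buser}
P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Progress in Mathematics 106, Birkh\"auser, Boston, 1992.

\bibitem{Horja}
P. Horja, \emph{On the number of geodesic segments connecting two points on manifolds of non-positive curvature}, Trans. Amer. Math. Soc. \textbf{349} (1997), 5021--5030.

\bibitem{IrmerSaha}
I. Irmer and B. N. Saha, \emph{The diameter function is a topological Morse function}, arXiv:2606.21291.

\bibitem{KS}
M. G. Katz and S. Sabourau, \emph{An optimal systolic inequality for CAT(0) metrics in genus two}, Pacific J. Math. \textbf{227} (2006), 95--107.

\bibitem{MY}
R. Matsuda and K. Yamazaki, \emph{The Bolza surface does not locally minimize the diameter function}, arXiv:2611.16340.

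\bibitem{SahaSanki}
B. N. Saha and B. Sanki, \emph{Complexity in the Bolza surface}, arXiv:2311.18483.

\bibitem{SBPK}
H. Stepanyants, A. Beardon, J. Paton, and D. Krioukov, \emph{Diameter of compact Riemann surfaces}, arXiv:2301.10844.

\bibitem{Tromba}
A. J. Tromba, \emph{Teichm\"uller Theory in Riemannian Geometry}, Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
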